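\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ric}{\mathrm{Ricci}}

\title[Bimodule Connections over the Quantum Flag Manifolds]{Bimodule Connections for Relative Hopf Modules over the Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carotenuto and \'O~Buachalla proved that, for the Heckenberger--Kolb calculus of an irreducible quantum flag manifold, the covariant connection of a relative line module is a bimodule connection with invertible bimodule map. We treat all quantum flag manifolds, modules of every rank, and all finite-dimensional covariant calculi whose tangent space comes from $U_q(\mathfrak{g})$. We show that the bimodule map of a covariant bimodule connection is always invertible, and we determine exactly the calculi for which every module admits such a connection. For the Heckenberger--Kolb calculi we identify the bimodule map with the Levi braiding, and show that curvature is a commutator with the K\"ahler form. It follows that line module curvature is $q$-additive, and that every irreducible quantum flag manifold satisfies the Einstein condition for all real $q\neq-1,0,1$. This solves a problem of Matassa.
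\end{abstract}

\maketitle

\section{Introduction}

A left connection on a bimodule need not interact well with the right action. Those that do are called bimodule connections. They come with a bimodule map $\sigma$ that replaces the flip, and they are the connections that can be tensored, or required to preserve a metric. We refer to \cite{BM} for the general theory. Two basic questions about any noncommutative space are when bimodule connections exist, and when $\sigma$ is invertible.

For the quantum flag manifolds $B=\Oq(G/L_S)$, these questions have been studied mainly in the irreducible case, for the Heckenberger--Kolb calculi \cite{HK04,HK06}. Covariant connections were constructed in \cite{DKOSS}. Carotenuto and \'O~Buachalla \cite{CO} showed that on the line modules $\E_k$ they are bimodule connections with invertible $\sigma$. They also showed that $\sigma$ acts on fibres as $\theta^k$ times the flip, and found $\theta$ for the Podle\'s sphere. Bhowmick, Ghosh, Krutov and \'O~Buachalla \cite{BGKO} then established the bimodule property for covariant Chern connections, and for the Levi-Civita connection.

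The closest recent work is that of Carotenuto, Del Donno, \'O~Buachalla and Razzaq \cite{CDOR}, on calculi over quantum homogeneous spaces satisfying $\Omega^1B^+=B^+\Omega^1$, where $B^+$ is the augmentation ideal. They give a formula for $\sigma$, show that it does not depend on the connection, and prove an invertibility result for $*$-calculi. For the Levi-Civita connection of a Heckenberger--Kolb calculus they prove the Yang--Baxter equation. In the non-exceptional types they also identify the holomorphic and anti-holomorphic parts of $\sigma$ with rescaled braidings.

Beyond the irreducible case the condition $\Omega^1B^+=B^+\Omega^1$ is too restrictive. It fails, for example, for the Lusztig calculi of the full quantum flag manifolds \cite{OS}. In this paper we assume neither this condition nor irreducibility, and answer both questions for every calculus with a finite-dimensional tangent space coming from $U_q(\mathfrak{g})$. Invertibility turns out to be automatic. Existence is not: it is controlled by a bigrading that separates holomorphic from anti-holomorphic directions.

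We then apply the explicit form of $\sigma$ to two problems about the Heckenberger--Kolb calculi. The first, raised in \cite{CO,KO}, is to explain the quantum integers in the curvature of line modules \cite{Maj,LRZ,DL}, and to compute this curvature for all irreducible quantum flag manifolds. The second is the Einstein condition. This was known for the Podle\'s sphere \cite{Maj} and for quantum projective space \cite{Mat21}. Matassa \cite{Mat26} proved it in general for $q$ in an interval around $1$, and left the remaining values of $q$ as an open problem.

\subsection{Summary of the paper}

In Section~\ref{sec:prelim} we fix notation, and prove two lemmas about quantum nilradicals. We write $\F_V$ for the relative Hopf module induced from a finite-dimensional $U_q(\mathfrak{l}_S)$-module $V$, with its canonical bimodule structure.

In Section~\ref{sec:main} we describe all covariant connections on $\F_V$, single out a canonical one, and prove our main result. Bigraded tangent spaces and gauge equivalence are introduced in Definitions~\ref{def:tangent} and~\ref{def:gauge}.

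\begin{thm}\label{thm:A}
Let $\Oq(G/L_S)$ be any quantum flag manifold, endowed with the covariant calculus of a finite-dimensional tangent space $T\subseteq U_q(\mathfrak{g})/U_q(\mathfrak{g})U_q(\mathfrak{l}_S)^+$.
\begin{enumerate}
\item[1.] The bimodule map of any covariant bimodule connection on any $\F_V$ is a left $\Oq(G)$-comodule isomorphism.
\item[2.] If $T$ is bigraded, then the canonical connection of every $\F_V$ is a bimodule connection. Its bimodule map is given by the braiding of $U_q(\mathfrak{l}_S)$ in the holomorphic directions, and by the inverse braiding in the anti-holomorphic directions.
\item[3.] Every $\F_V$ admits a covariant bimodule connection if and only if $T$ is gauge equivalent to a bigraded tangent space.
\end{enumerate}
\end{thm}

The main theorem of \cite{CO} is contained in the case of parts 1 and 2 where $\dim V=1$ and the calculus is that of Heckenberger and Kolb. Over an irreducible quantum flag manifold, Theorem~\ref{thm:A} covers all finite-dimensional covariant calculi.

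In Section~\ref{sec:HK} we specialise to the Heckenberger--Kolb calculi. Let $\alpha_x$ be the crossed simple root and $h^\vee$ the dual Coxeter number, and write
\[
t:=q^{-(\alpha_x,\alpha_x)},\qquad (k)_t:=\frac{1-t^k}{1-t}.
\]

\begin{thm}\label{thm:B}
For the Heckenberger--Kolb calculus of any irreducible quantum flag manifold, and any real $q\neq-1,0,1$, the following hold.
\begin{enumerate}
\item[1.] There is a non-zero coinvariant $(1,1)$-form $\kappa$ such that the canonical connection of every $\F_V$ has curvature
\[
\nabla^2f=\frac{\kappa\otimes f-\sigma(f\otimes\kappa)}{1-t}.
\]
In particular, $\nabla^2e=(k)_t\,\kappa\otimes e$, for all $k\in\mathbb{Z}$ and $e\in\E_k$.
\item[2.] For the quantum symmetric metric $g$ normalised by $\kappa$, and an explicit lifting map $\ell$,
\[
\Ric_\ell=\frac{(h^\vee)_t}{1+t^{h^\vee}}\,g.
\]
\end{enumerate}
\end{thm}

Appendix~\ref{app} lists the constants for each series.

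\section{Preliminaries}\label{sec:prelim}

In this section we recall what we need about connections, quantum flag manifolds, and relative Hopf modules. We then present tangent spaces in terms of quantum nilradicals.

\subsection{Differential calculi and bimodule connections}

A \emph{first-order differential calculus} over an algebra $B$ is a $B$-bimodule $\Omega^1$ with a derivation $\dd\colon B\to\Omega^1$ such that $\Omega^1=B\,\dd B$. A \emph{connection} on a $B$-bimodule $\F$ is a linear map $\nabla\colon\F\to\Omega^1\otimes_B\F$ with $\nabla(bf)=\dd b\otimes f+b\nabla f$. It is a \emph{bimodule connection} if there is a bimodule map $\sigma\colon\F\otimes_B\Omega^1\to\Omega^1\otimes_B\F$ with
\begin{equation}\label{eq:sigma}
\sigma(f\otimes\dd b)=\nabla(fb)-\nabla(f)b.
\end{equation}
The elements $f\otimes\dd b$ span $\F\otimes_B\Omega^1$. By the Leibniz rules, any linear map satisfying \eqref{eq:sigma} is a bimodule map. In the presence of coactions, $\nabla$ is called \emph{covariant} if it is a comodule map, and then $\sigma$ is a comodule map too. If $\nabla'$ is a connection on $\F'$, the \emph{tensor product connection} on $\F\otimes_B\F'$ is $\nabla\otimes\id+(\sigma\otimes\id)(\id\otimes\nabla')$.

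\subsection{Quantum groups and quantum flag manifolds}

We follow the conventions of \cite{CO,KS}. Let $\mathfrak{g}$ be a complex simple Lie algebra, with simple roots $\Pi=\{\alpha_i\}$, fundamental weights $\varpi_i$, and weight lattice $\mathcal{P}$. Short roots satisfy $(\alpha,\alpha)=2$. Fix a real number $q\neq-1,0,1$. The Hopf algebra $U:=U_q(\mathfrak{g})$ has generators $E_i,F_i,K_i^{\pm1}$, antipode $\mathsf{S}$, and coproduct
\[
\Delta K_i=K_i\otimes K_i,\qquad \Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.
\]
The $E_i$ generate a subalgebra $U^+$, and the $F_i$ generate a subalgebra $U^-$. We regard $A:=\Oq(G)$ as the algebra of matrix coefficients of the type-$1$ modules.

For a proper subset $S\subset\Pi$, write $j\in S$ for $\alpha_j\in S$. Let $U_L:=U_q(\mathfrak{l}_S)$ be generated by all the $K_i^{\pm1}$ and by $E_j,F_j$, for $j\in S$. We denote its augmentation ideal by $U_L^+$. The \emph{quantum flag manifold} is
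\[
B:=\Oq(G/L_S)=\{b\in A\mid b(uk)=b(u)\e(k)\text{ for all }u\in U,\ k\in U_L\}.
\]

Let $\mathcal{C}$ be the semisimple category of finite-dimensional \emph{right} $U_L$-modules spanned by weight vectors, where $v$ has weight $\mu\in\mathcal{P}$ if $vK_i=q^{(\alpha_i,\mu)}v$. On a right module, $E_j$ lowers weights and $F_j$ raises them. We let $\End(V)$ act on the right of $V$. The linear dual of a left module is a right module with the same weights, through $(\xi k)(w)=\xi(kw)$. For $\mu$ orthogonal to $S$, let $\C_\mu$ be the one-dimensional module of weight $\mu$.

The $R$-matrix of $U_L$ has the form $R=D\Theta$, see \cite[Section~8.3]{KS}. Here $D$ acts by $q^{(\mu,\nu)}$ on a tensor product of vectors of weights $\mu$ and $\nu$, and
\[
\Theta=\sum_{\beta\in\mathbb{Z}_{\geq0}S}\Theta_\beta,\qquad\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta},\qquad\Theta_0=1\otimes1.
\]
It satisfies
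\begin{equation}\label{eq:R}
R\Delta(k)=\Delta^{\mathrm{op}}(k)R,\qquad(\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12}.
\end{equation}
The braiding of $\mathcal{C}$ is $c_{V,W}(v\otimes w):=(w\otimes v)R$. We only use it when one of the modules has its weights in the root lattice, so only integer powers of $q$ occur.

\subsection{Relative Hopf modules}\label{sec:Tak}

A \emph{relative Hopf module} is a left $B$-module with a compatible left $A$-coaction. For $V\in\mathcal{C}$, regard the elements of $A\otimes V$ as maps $U\to V$, and put
\[
\F_V:=\{f\in A\otimes V\mid f(uk)=f(u)k\text{ for all }u\in U,\ k\in U_L\}.
\]
This is the cotensor product $A\,\square_{\Oq(L_S)}V$. Its coaction is dual to left translation of the argument, and its canonical bimodule structure is $(bfb')(u)=b(u_{(1)})f(u_{(2)})b'(u_{(3)})$.

We use Takeuchi's equivalence in the following form, see \cite{Tak}, \cite[Section~4]{OB} and \cite[Section~2.2]{BGKO}. The functor $\Phi(\F):=\F/B^+\F$ is an equivalence from relative Hopf modules to left $\Oq(L_S)$-comodules, and $f\mapsto f(1)$ identifies $\Phi(\F_V)$ with $V$. Up to isomorphism, the $\F_V$ are exactly the finitely generated relative Hopf modules. They are projective as left $B$-modules, and the formula $(f\otimes f')(u)=f(u_{(1)})\otimes f'(u_{(2)})$ gives an isomorphism
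\begin{equation}\label{eq:monoidal}
\F_V\otimes_B\F_W\simeq\F_{V\otimes W}.
\end{equation}
Every morphism of relative Hopf modules $\F_V\to\F_W$ is composition with a $U_L$-module map $V\to W$, and so it is also right $B$-linear.

\subsection{Quantum nilradicals}

Put $\lambda:=\sum_{i\notin S}\varpi_i$. Let $P^\pm$ be the Hopf subalgebra generated by $U_L$ and $U^\pm$. Giving an element of weight $\pm\beta$ the degree $(\lambda,\beta)$ makes $P^\pm$ a non-negatively graded Hopf algebra with degree zero part $U_L$. Let $\gamma^\pm\colon P^\pm\to U_L$ be the projection, and set
\[
N^\pm:=\{X\in P^\pm\mid X_{(1)}\otimes\gamma^\pm(X_{(2)})=X\otimes1\}.
\]
By Radford's theorem \cite{Rad}, $N^\pm$ is a subalgebra stable under the adjoint action $k\cdot X:=k_{(1)}X\mathsf{S}(k_{(2)})$ of $U_L$, it satisfies $\Delta(N^\pm)\subseteq P^\pm\otimes N^\pm$, and multiplication $N^\pm\otimes U_L\to P^\pm$ is bijective.

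The map $u\mapsto u_{(1)}\mathsf{S}(\gamma^\pm(u_{(2)}))$ projects $P^\pm$ onto $N^\pm$. Applying it to monomials shows that, as $U_L$-module algebras, $N^-$ is generated by the $F_i$ and $N^+$ by the $E_iK_i^{-1}$, for $i\notin S$. In particular $N^-\subseteq U^-$, and $N^+$ lies in the algebra generated by all the $E_iK_i^{-1}$. By the Serre relations each of these generators lies in a finite-dimensional $U_L$-submodule, so the homogeneous components $N^\pm_n$ are finite-dimensional.

Put $N:=N^-N^+$. The PBW theorem gives $U\simeq P^-\otimes_{U_L}P^+$, and hence multiplication gives isomorphisms
\[
N^-\otimes N^+\simeq N,\qquad N\otimes U_L\simeq U.
\]
Thus we may identify $N$ with $U/UU_L^+$. Since $kX=(k_{(1)}\cdot X)k_{(2)}$, a $U_L$-bimodule map is defined by
\[
\gamma\colon U\to U_L,\qquad Xk\mapsto\e(X)k\qquad(X\in N,\ k\in U_L).
\]

If $Y\in N^-$ has weight $-\beta$ and $Z\in N^+$ has weight $\beta'$, we say that $YZ$ has \emph{bidegree} $(\beta,\beta')$ and \emph{degree} $(\lambda,\beta+\beta')$. The degree $n$ part $N_n$ is a finite-dimensional $U_L$-module, and $N_0=\C1$. From $\Delta(YZ)=\Delta(Y)\Delta(Z)$ and $P^-_aP^+_b=N^-_aN^+_bU_L$ we get, for $X\in N_n$ with $n>0$,
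\begin{equation}\label{eq:cop}
\Delta(X)\in X\otimes1+\delta(X)+\sum_{0<m<n}N_{n-m}U_L\otimes N_m,
\end{equation}
where $\delta(X):=\gamma(X_{(1)})\otimes X_{(2)}\in U_L\otimes N_n$. We also get $\delta(YZ)=\delta(Y)\delta(Z)$. For $V\in\mathcal{C}$, let $\delta_V\colon N\to\End(V)\otimes N$ be the map induced by $\delta$.

\begin{lem}\label{lem:R}
Let $V\in\mathcal{C}$.
\begin{enumerate}
\item[1.] For $Y\in N^-$ and $Z\in N^+$, with $U_L$ acting adjointly in the second tensor factor,
\[
\delta_V(Y)=R_{21}(1\otimes Y),\qquad\delta_V(Z)=R^{-1}(1\otimes Z).
\]
\item[2.] Define $\hat c_V\colon V\otimes N_n^*\to N_n^*\otimes V$ by $\hat c_V(v\otimes\xi)(X):=v\,(\id\otimes\xi)\delta_V(X)$. On the summand $(N^-_a)^*\otimes(N^+_b)^*$ of $N_n^*$ we have
\[
\hat c_V=\big(\id\otimes c^{-1}_{(N_b^+)^*,V}\big)\circ\big(c_{V,(N_a^-)^*}\otimes\id\big).
\]
In particular, $\hat c_V$ is bijective.
\item[3.] Let $v\in V$ have weight $\mu$, with $vF_j=0$ for all $j\in S$, and let $X$ have bidegree $(\beta,\beta')$. The component of $v\,\delta_V(X)$ whose first factor has weight $\mu$ is $q^{-(\mu,\beta+\beta')}v\otimes X$.
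\end{enumerate}
\end{lem}

\begin{proof}
1. On $N^\pm$ we have $\delta=(\gamma^\pm\otimes\id)\Delta$. This map is multiplicative, and satisfies the Yetter--Drinfeld condition
\[
\delta(k\cdot X)=k_{(1)}X_{(-1)}\mathsf{S}(k_{(3)})\otimes k_{(2)}\cdot X_{(0)},\qquad\text{where }\delta(X)=X_{(-1)}\otimes X_{(0)}.
\]
By \eqref{eq:R}, the right-hand sides of the claimed formulae have the same two properties. So it suffices to consider $Y=F_i$ and $Z=E_iK_i^{-1}$, for $i\notin S$. For $j\in S$ we have $E_j\cdot Y=0$ and $F_j\cdot Z=0$, so only $D$ contributes. The right-hand sides are thus $K_i^{-1}\otimes Y$ and $K_i^{-1}\otimes Z$, which are $\delta(Y)$ and $\delta(Z)$.

2. This is the transpose of part 1, combined with $\delta(YZ)=\delta(Y)\delta(Z)$.

3. By part 1 and the form of $\Theta$, we have $v\,\delta_V(Y)=q^{-(\mu,\beta)}v\otimes Y$. Moreover, $v\,\delta_V(Z)$ equals $q^{-(\mu,\beta')}v\otimes Z$ plus terms whose first factor has lower weight.
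\end{proof}

For irreducible flag manifolds the next lemma is contained in \cite{HK04}. We include a proof for general $S$.

\begin{lem}\label{lem:sep}
For every non-zero $X\in N$ there exists $b\in B$ with $b(X)\neq0$.
\end{lem}

\begin{proof}
Write $X=\sum_iY_iZ_i$, where the $Y_i\in N^-$ are linearly independent, of weights $-\beta_i$, and the $Z_i\in N^+$ are non-zero. Let $v$ be a highest weight vector of weight $n\lambda$, and $v'$ a lowest weight vector of weight $-n\lambda$, in simple left $U$-modules. Then $v'\otimes v$ is $U_L$-invariant, so it suffices to show that $X(v'\otimes v)\neq0$ for some $n$.

The annihilator of $v$ in $U^-$ is the left ideal generated by the $F_j$, for $j\in S$, and the $F_i^{n+1}$, for $i\notin S$. In heights at most $n$ it therefore lies in $UU_L^+$, which meets $N$ trivially. Hence for large $n$ the vectors $Y_iv$ are linearly independent. In the same way, the vectors $Z_iv'$ are non-zero for large $n$.

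Since $P^+$ acts on $v$ through $\gamma^+$, we have $Z_i(v'\otimes v)=Z_iv'\otimes v$. Let $\beta=\sum_jm_j\alpha_j$ be maximal among the $\beta_i$, and put $K_\beta:=\prod_jK_j^{m_j}$. The component of $X(v'\otimes v)$ whose second factor has weight $n\lambda-\beta$ is $\sum_{\beta_i=\beta}K_\beta^{-1}Z_iv'\otimes Y_iv$, which is non-zero.
\end{proof}

\subsection{Tangent spaces}

\begin{defn}\label{def:tangent}
A \emph{tangent space} is a finite-dimensional $U_L$-submodule $T\subseteq N$ such that $1\in T$ and $\Delta(T)\subseteq TU_L\otimes N$. It is \emph{graded} if it is spanned by elements of definite degree, and \emph{bigraded} if it is spanned by elements of definite bidegree.
\end{defn}

If $p\colon U\to N$ is the projection along $UU_L^+$, then $u=p(u_{(1)})\gamma(u_{(2)})$ for all $u\in U$. So the condition on $\Delta(T)$ says exactly that $T$ is a right coideal of $U/UU_L^+$. These are therefore the tangent spaces of \cite{HK03} that come from $U$, with the unit adjoined. For an irreducible quantum flag manifold, every finite-dimensional covariant calculus has such a tangent space \cite[Theorem~6.5]{HK04}. For the other flag manifolds this is our standing assumption.

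Put $\Lambda:=(T/\C1)^*\in\mathcal{C}$. We regard $\eta\in\F_{\Lambda\otimes V}$ as a $V$-valued function $\eta(u;X)$ of $u\in U$ and $X\in T$, and extend it to $X\in TU_L$ by the first of the rules
\begin{equation}\label{eq:rules}
\eta(u;Xk)=\eta(u;X)k,\qquad\eta(uk;X)=\eta(u;kX),\qquad\eta(u;1)=0.
\end{equation}
The other two rules then restate the definition of $\F_{\Lambda\otimes V}$. The covariant calculus associated to $T$ is the relative Hopf module $\Omega^1:=\F_\Lambda$, with differential and right action
\begin{equation}\label{eq:calc}
(\dd b)(u;X)=b(uX)-\e(X)b(u),\qquad(\omega b)(u;X)=\omega(u_{(1)};X_{(1)})\,b(u_{(2)}X_{(2)}).
\end{equation}
In general, this right action differs from the canonical one.

\section{Bimodule connections for the relative Hopf modules}\label{sec:main}

In this section $S$ and $T$ are arbitrary. We parametrise the covariant connections on $\F_V$, translate the bimodule property into a condition on $T$, and prove Theorem~\ref{thm:A}.

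\subsection{Covariant connections}

Write $T_{\leq n}:=T\cap\bigoplus_{m\leq n}N_m$, and let $\Lambda_{\geq n}\subseteq\Lambda$ be the annihilator of $T_{\leq n-1}$. This gives a finite decreasing filtration of $\Lambda=\Lambda_{\geq1}$. Let $\mathrm{gr}_nT\subseteq N_n$ be the space of degree $n$ components of elements of $T_{\leq n}$. Then $\Lambda_{\geq n}/\Lambda_{\geq n+1}\simeq(\mathrm{gr}_nT)^*$.

\begin{lem}\label{lem:j}
An isomorphism of relative Hopf modules $j\colon\Omega^1\otimes_B\F_V\to\F_{\Lambda\otimes V}$ is given by
\[
j(\omega\otimes f)(u;X)=\omega(u_{(1)};X_{(1)})\,f(u_{(2)}X_{(2)}).
\]
It carries the right action of $B$ to the action $(\eta b)(u;X)=\eta(u_{(1)};X_{(1)})\,b(u_{(2)}X_{(2)})$.
\end{lem}

\begin{proof}
The formula satisfies \eqref{eq:rules}, is left $B$-linear, and commutes with left translations. Coassociativity shows that it is balanced over $B$, and gives the claim about the right action. It remains to show that
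\[
\Phi(j)\colon\Lambda\otimes_B\F_V\to\Lambda\otimes V,\qquad\Phi(j)(\xi\otimes f)(X)=\xi(X_{(1)})f(X_{(2)}),
\]
is bijective, where $\xi(Xk):=\xi(X)\e(k)$.

For $X\in T_{\leq n}$, equation \eqref{eq:cop} gives $\Delta(X)-X\otimes1\in T_{\leq n-1}U_L\otimes N$. Hence
\[
\xi(X_{(1)})f(X_{(2)})=\xi(X)f(1),\qquad\text{for }\xi\in\Lambda_{\geq n},\ X\in T_{\leq n}.
\]
Taking $f\in B$, we see that each $\Lambda_{\geq n}$ is a right $B$-submodule, and that $B^+$ annihilates the successive quotients. Since $\F_V$ is projective, the spaces $\Lambda_{\geq n}\otimes_B\F_V$ filter $\Lambda\otimes_B\F_V$, with quotients $(\mathrm{gr}_nT)^*\otimes V$. The same identity shows that $\Phi(j)$ respects the filtrations and induces the identity on these quotients.
\end{proof}

From now on we suppress $j$. A \emph{connection form} for $V$ is a $U_L$-bimodule map $s\colon U\to\End(V)$ with $s(1)=\id$. The following is an analogue of Wang's description of invariant connections \cite{Wang}.

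\begin{prop}\label{prop:conn}
The covariant connections on $\F_V$ are exactly the maps
\[
(\nabla^sf)(u;X)=f(uX)-f(u)s(X),
\]
where $s$ is a connection form for $V$.
\end{prop}

\begin{proof}
The formula satisfies \eqref{eq:rules} and commutes with left translations. The Leibniz rule holds because
\[
\nabla^s(bf)(u;X)=(\dd b)(u_{(1)};X_{(1)})f(u_{(2)}X_{(2)})+b(u_{(1)})\big(f(u_{(2)}X)-f(u_{(2)})s(X)\big).
\]
A connection form $s_V$ is obtained by composing $\gamma$ with the action of $U_L$ on $V$. Any covariant connection differs from $\nabla^{s_V}$ by a morphism $\F_V\to\F_{\Lambda\otimes V}$. By Section~\ref{sec:Tak}, such a morphism sends $f$ to the function $f(u)a(X)$, for a $U_L$-bimodule map $a\colon TU_L\to\End(V)$ with $a(1)=0$. Choose a $U_L$-module complement $T'$ to $T$ in $N$, and extend $a$ by zero on $T'U_L$. The connection is then $\nabla^{s_V-a}$.
\end{proof}

We call $\nabla_V:=\nabla^{s_V}$ the \emph{canonical connection} of $\F_V$.

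\subsection{The bimodule property}

We say that a connection form $s$ \emph{preserves} $T$ if
\[
s(X_{(1)})\otimes X_{(2)}\in\End(V)\otimes T,\qquad\text{for all }X\in T.
\]
For $s=s_V$, this means that $\delta_V(T)\subseteq\End(V)\otimes T$.

\begin{thm}\label{thm:crit}
Let $s$ be a connection form for $V$.
\begin{enumerate}
\item[1.] The connection $\nabla^s$ is a bimodule connection if and only if $s$ preserves $T$. In this case
\begin{equation}\label{eq:sigmaformula}
\sigma(f\otimes\omega)(u;X)=f(u_{(1)})\,s(X_{(1)})\,\omega(u_{(2)};X_{(2)}),\qquad\text{for }X\in T.
\end{equation}
\item[2.] If $s$ preserves $T$, then $\delta_V(\mathrm{gr}_nT)\subseteq\End(V)\otimes\mathrm{gr}_nT$ for all $n$, and $\sigma$ is a left $A$-comodule isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
1. By Lemma~\ref{lem:j}, the term $f(u_{(1)}X_{(1)})b(u_{(2)}X_{(2)})$ occurs in both $\nabla^s(fb)$ and $\nabla^s(f)b$. Cancelling it gives
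\begin{equation}\label{eq:defect}
\big(\nabla^s(fb)-\nabla^s(f)b\big)(u;X)=f(u_{(1)})\,s(X_{(1)})\big(b(u_{(2)}X_{(2)})-\e(X_{(2)})b(u_{(2)})\big).
\end{equation}
If $s$ preserves $T$, then \eqref{eq:sigmaformula} makes sense and is balanced over $B$. By \eqref{eq:calc} and \eqref{eq:defect} it satisfies \eqref{eq:sigma}. Hence it takes its values in $\Omega^1\otimes_B\F_V$, and $\nabla^s$ is a bimodule connection.

Conversely, suppose that $\sigma$ exists, and let $b\in B$ vanish on $T$. Then $\dd b$ vanishes at $u=1$, so $\dd b\in B^+\Omega^1$. Since $\F_VB^+\subseteq B^+\F_V$ and $\sigma$ is left $B$-linear, $\sigma(f\otimes\dd b)$ also vanishes at $u=1$, for every $f$. By \eqref{eq:defect}, this means that $s(X_{(1)})b(X_{(2)})=0$ for all $X\in T$. By Lemma~\ref{lem:sep} and finite-dimensionality of $T$, an element of $N$ annihilated by all such $b$ lies in $T$. Thus $s$ preserves $T$.

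2. Let $X\in T_{\leq n}$ have degree $n$ component $X'$. By \eqref{eq:cop}, the element $s(X_{(1)})\otimes X_{(2)}$ lies in $\End(V)\otimes T_{\leq n}$, and its degree $n$ component is $\delta_V(X')$. This proves the first claim.

Next, $\Phi(\F_V\otimes_B\Omega^1)=V\otimes\Lambda$, and
\begin{equation}\label{eq:Phisigma}
\Phi(\sigma)(v\otimes\xi)(X)=v\,s(X_{(1)})\,\xi(X_{(2)}).
\end{equation}
By the previous paragraph, $\Phi(\sigma)$ maps $V\otimes\Lambda_{\geq n}$ to $\Lambda_{\geq n}\otimes V$. Moreover, the induced map
\[
V\otimes(\mathrm{gr}_nT)^*\to(\mathrm{gr}_nT)^*\otimes V
\]
is obtained from $\hat c_V$ by passing to the quotient $(\mathrm{gr}_nT)^*$ of $N_n^*$. It is surjective by Lemma~\ref{lem:R}, and hence bijective by dimension. So $\Phi(\sigma)$ is bijective, and therefore so is $\sigma$.
\end{proof}

This proves part 1 of Theorem~\ref{thm:A}. The next result contains part 2.

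\begin{thm}\label{thm:can}
The canonical connection $\nabla_V$ is a bimodule connection for all $V\in\mathcal{C}$ if and only if $T$ is bigraded. In this case $\Phi(\sigma)$ is the map induced by $\hat c_V$.
\end{thm}

\begin{proof}
Let $T$ be bigraded. For $j\in S$, the element $E_j$ acts on $N\simeq N^-\otimes N^+$ as $E_j\otimes K_j+1\otimes E_j$. The two summands shift the bidegree differently, so each of them preserves $T$. The same holds for $F_j$. Thus $T$ is stable under the separate actions of $U_L$ on $N^-$ and on $N^+$. Part 1 of Lemma~\ref{lem:R} now shows that $s_V$ preserves $T$. The description of $\Phi(\sigma)$ is \eqref{eq:Phisigma}.

Conversely, suppose that every $s_V$ preserves $T$. For a dominant weight $\mu$, apply part 3 of Lemma~\ref{lem:R} to the simple module with highest weight $\mu$. It shows that $T$ is stable under the operator acting by $q^{-(\mu,\beta+\beta')}$ in bidegree $(\beta,\beta')$. It is also stable under each $K_i$, which acts by $q^{(\alpha_i,\beta'-\beta)}$. Since $|q|\neq1$, these commuting operators separate the bidegrees, and so $T$ is bigraded.
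\end{proof}

\subsection{A classification of the calculi}

Let $\mathcal{G}$ be the set of connection forms for the trivial module, that is, of functionals $w$ on $U$ with $w(1)=1$ and $w(kuk')=\e(k)w(u)\e(k')$, for $k,k'\in U_L$. It is a group under convolution. Indeed, by \eqref{eq:cop} the series $w^{-1}=\sum_{n\geq0}(\e-w)^{*n}$ is finite on each element of $U$.

For $w\in\mathcal{G}$, the map $\phi_w(u):=w(u_{(1)})u_{(2)}$ is a $U_L$-bimodule automorphism of $U$. It fixes $1$, preserves $N$, and satisfies $\Delta\circ\phi_w=(\phi_w\otimes\id)\circ\Delta$. It therefore sends tangent spaces to tangent spaces.

\begin{defn}\label{def:gauge}
Two tangent spaces $T$ and $T'$ are \emph{gauge equivalent} if $T'=\phi_w(T)$, for some $w\in\mathcal{G}$.
\end{defn}

The second part of the next lemma is modelled on Poincar\'e's linearisation of a non-resonant formal diffeomorphism.

\begin{lem}\label{lem:gauge}
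Let $s$ be a connection form for $V$.
\begin{enumerate}
\item[1.] If $s$ preserves $T$ and $w\in\mathcal{G}$, then the connection form $w^{-1}*s*w$ preserves $\phi_w(T)$.
\item[2.] If $V=\C_\lambda$, then $w^{-1}*s*w=s_V$, for some $w\in\mathcal{G}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Put $s':=w^{-1}*s*w$ and $X':=\phi_w(X)$, for $X\in T$. Then
\[
s'(X'_{(1)})\otimes X'_{(2)}=(w*s')(X_{(1)})\otimes X_{(2)}=s(X_{(1)})\otimes\phi_w(X_{(2)}).
\]

2. We solve $s*w=w*s_V$. Both sides are right $U_L$-linear, so it suffices to do this on $N$. Since $s_V$ agrees with $\e$ on $N$, we have $(w*s_V)(X)=w(X)$ for $X\in N$.

Restriction identifies $\mathcal{G}$ with the set of ad-invariant functionals on $N$ sending $1$ to $1$. Suppose that $w$ has been found in degrees less than $n$, where $n>0$, and let $w_{<n}\in\mathcal{G}$ be its extension by zero. By Lemma~\ref{lem:R}, the map $\delta_V$ acts on $N_n$ as $q^{-n}$. So by \eqref{eq:cop}, the equation in degree $n$ reads
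\[
(1-q^{-n})\,w(X)=(s*w_{<n})(X),\qquad\text{for }X\in N_n.
\]
Since $q^{-n}\neq1$, this defines $w$ on $N_n$. The right-hand side is ad-invariant, because $s*w_{<n}$ is a $U_L$-bimodule map to the commutative algebra $\End(\C_\lambda)$. Hence the induction continues.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:conn} and Theorem~\ref{thm:crit}, $\F_V$ admits a covariant bimodule connection exactly when some connection form for $V$ preserves $T$. By Lemma~\ref{lem:gauge}, this depends only on the gauge equivalence class of $T$. Sufficiency now follows from Theorem~\ref{thm:can}.

Conversely, suppose that every $\F_V$ admits a covariant bimodule connection. By Lemma~\ref{lem:gauge}, we may replace $T$ by a gauge equivalent tangent space preserved by $s_{\C_\lambda}$. Then $T$ is stable under the operator acting as $q^{-n}$ on $N_n$, so $T=\bigoplus_n\mathrm{gr}_nT$. Part 2 of Theorem~\ref{thm:crit} now shows that $s_V$ preserves $T$, for every $V$. By Theorem~\ref{thm:can}, $T$ is bigraded.
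\end{proof}

\begin{eg}
A tangent space contained in $N^+$, or in $N^-$, is bigraded, since it is spanned by weight vectors. The same is then true of a sum of two such spaces. This covers the Lusztig calculi of the $A$-series full quantum flag manifolds \cite{OS}, and the sum of the holomorphic and anti-holomorphic calculi for the full quantum flag manifold of $\mathrm{SU}_3$ \cite{COR}. For all of these, every $\F_V$ has a covariant bimodule connection with invertible bimodule map. Example~\ref{eg:counter} below gives calculi for which this fails.
\end{eg}

\section{Bimodule maps and curvature for the Heckenberger--Kolb calculi}\label{sec:HK}

In this section we make the bimodule map explicit for the Heckenberger--Kolb calculi, and use it to prove Theorem~\ref{thm:B}.

We assume that $S=\Pi\setminus\{\alpha_x\}$, where $\alpha_x$ has coefficient $1$ in the highest root $\vartheta$. Such a root is long. Put $q_x:=q^{(\alpha_x,\alpha_x)/2}$, so that $t=q_x^{-2}$. Let $\Sigma$ be the set of positive roots in which $\alpha_x$ occurs. Its least element is $\alpha_x$, and its greatest is $\vartheta$. The relative line modules are $\E_k=\F_{\C_{k\varpi_x}}$.

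\subsection{The bimodule map}

We use the following results of Heckenberger and Kolb, see \cite[Section~7]{HK04} and \cite[Propositions~3.3, 3.4, 3.11]{HK06}. A construction of these calculi from the quantum nilradical is given in \cite{Tan}.
\begin{enumerate}
\item[(H1)] The calculus $\Omega^1=\Omega^{(1,0)}\oplus\Omega^{(0,1)}$ has tangent space $\C1\oplus T^-\oplus T^+$, where $T^-=U_L\cdot F_x$ and $T^+=U_L\cdot(E_xK_x^{-1})$. The module $T^\pm$ is simple, and its weights are the elements of $\pm\Sigma$, each with multiplicity one.
\item[(H2)] The maximal prolongation $\Omega^\bullet$ is bigraded by type, and $\wedge$ maps each of $\Omega^{(1,0)}\otimes_B\Omega^{(0,1)}$ and $\Omega^{(0,1)}\otimes_B\Omega^{(1,0)}$ isomorphically onto $\Omega^{(1,1)}$.
\end{enumerate}
Here $\Omega^\bullet$ is the tensor algebra of $\Omega^1$ over $B$, modulo the ideal generated by the elements $\sum_i\dd b_i'\otimes\dd b_i$ for which $\sum_ib_i'\dd b_i=0$. We write $\Lambda^\pm:=(T^\pm)^*$, so that $\Lambda^-=\Phi(\Omega^{(1,0)})$ and $\Lambda^+=\Phi(\Omega^{(0,1)})$.

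For $X\in T^\pm$, equation \eqref{eq:cop} becomes
\begin{equation}\label{eq:prim}
\Delta(X)=X\otimes1+\delta(X).
\end{equation}
Hence the right action on $\Omega^1=\F_\Lambda$ is the canonical one, and $j$ is the isomorphism \eqref{eq:monoidal}. Being a quotient of a tensor power of $\Omega^1$, each $\Omega^n$ also has the canonical right action.

\begin{prop}\label{prop:HK}
Let $V,W\in\mathcal{C}$.
\begin{enumerate}
\item[1.] Every covariant connection on $\F_V$ is a bimodule connection, with
\[
\Phi(\sigma)=c_{V,\Lambda^-}\oplus c^{-1}_{\Lambda^+,V}.
\]
For $\E_k$ this is $q_x^{-k}$ times the flip, so the constant $\theta$ of \cite{CO} equals $q_x^{-1}$.
\item[2.] The canonical connections commute with all morphisms $\F_V\to\F_W$, and $\nabla_{V\otimes W}$ is the tensor product of $\nabla_V$ and $\nabla_W$.
\item[3.] The connection $\nabla_\Lambda$ is the only covariant connection on $\Omega^1$. It satisfies $\wedge\circ\nabla_\Lambda=\dd$ and $\wedge\circ\sigma=-\wedge$.
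\end{enumerate}
\end{prop}

Part 3, and the independence of $\sigma$ from the connection, are known \cite{DKOSS,BGKO,CDOR}. The connection $\nabla_\Lambda$ is the Levi-Civita connection of \cite{BGKO}.

\begin{proof}
1. By \eqref{eq:prim}, we have $s(X_{(1)})\otimes X_{(2)}=s(X)\otimes1+\delta_V(X)$, for $X\in T^\pm$. So every connection form preserves $T$, and the formula follows from \eqref{eq:Phisigma} and Lemma~\ref{lem:R}. For $V=\C_{k\varpi_x}$ only $D$ contributes, and $q^{(\varpi_x,\beta)}=q_x$ for all $\beta\in\Sigma$.

2. For $X\in T^\pm$ we have $(\nabla_Vf)(u;X)=f(uX)$, which is natural in $V$. By \eqref{eq:prim},
\[
(f\otimes f')(uX)=f(u_{(1)}X)\otimes f'(u_{(2)})+f(u_{(1)})X_{(-1)}\otimes f'(u_{(2)}X_{(0)}).
\]
By \eqref{eq:sigmaformula}, this is the tensor product connection.

3. The coefficient of $\alpha_x$ is odd in every weight of $\Lambda$, and even in every weight of $\Lambda\otimes\Lambda$. So every morphism from $\Omega^1$ to $\Omega^1\otimes_B\Omega^1$, or to $\Omega^2$, is zero. This gives uniqueness, and the vanishing of $\wedge\circ\nabla_\Lambda-\dd$. Finally,
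\[
\wedge\sigma(\omega\otimes\dd b)=\dd(\omega b)-(\dd\omega)b=-\omega\wedge\dd b.\qedhere
\]
\end{proof}

Adding a single dimension to the calculus destroys the bimodule property for all simple modules of higher rank.

\begin{eg}\label{eg:counter}
Let $C$ be a non-zero $U_L$-invariant element of $T^-T^+\simeq T^-\otimes T^+$. Since $T^-$ and $T^+$ are dual simple modules, $C=\sum_{\beta\in\Sigma}C_\beta$, with each $C_\beta$ non-zero and of bidegree $(\beta,\beta)$. By \eqref{eq:cop}, the space $\widetilde T:=\C1\oplus T^-\oplus T^+\oplus\C C$ is a graded tangent space. Let $V$ be simple, with highest weight $\mu$. We claim that $\F_V$ admits a covariant bimodule connection for $\widetilde T$ if and only if $\dim V=1$.

Since $\widetilde T$ is graded, Theorem~\ref{thm:crit} shows that such a connection exists exactly when $s_V$ preserves $\widetilde T$. This holds if $\dim V=1$, since $\delta_V$ is then a scalar in each degree. Conversely, if it holds, then $\sum_\beta q^{-2(\mu,\beta)}C_\beta\in\C C$ by Lemma~\ref{lem:R}. So $(\mu,\beta)$ is independent of $\beta\in\Sigma$. The differences of elements of $\Sigma$ span $\mathbb{Z}S$. Hence $\mu$ is orthogonal to $S$, and $\dim V=1$.
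\end{eg}

\subsection{Curvature as a commutator}

We return to the Heckenberger--Kolb calculus, and write $\nabla$ for any canonical connection. It extends to $\Omega^\bullet\otimes_B\F_V$ by $\nabla(\nu\otimes f)=\dd\nu\otimes f+(-1)^{|\nu|}\nu\wedge\nabla f$. The \emph{curvature} $\nabla^2\colon\F_V\to\Omega^2\otimes_B\F_V$ is a morphism of relative Hopf modules, and so it is right $B$-linear by Section~\ref{sec:Tak}. The next lemma is an instance of Beggs and Majid's theory of extendable connections \cite[Chapter~4]{BM}, and we include the short proof.

\begin{lem}\label{lem:ext}
Iterating $\sigma$ gives a well-defined map $\sigma\colon\F_V\otimes_B\Omega^n\to\Omega^n\otimes_B\F_V$, for every $n$. For $f\in\F_V$ and $f'\in\F_W$, it holds that
\begin{equation}\label{eq:tensorcurv}
\nabla^2(f\otimes f')=\nabla^2f\otimes f'+(\sigma\otimes\id)(f\otimes\nabla^2f').
\end{equation}
\end{lem}

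\begin{proof}
The rule $(\nu\otimes f)\cdot\omega:=\nu\wedge\sigma(f\otimes\omega)$ gives a right action of the tensor algebra of $\Omega^1$ on $\Omega^\bullet\otimes_B\F_V$, commuting with the left action of $\Omega^\bullet$. For homogeneous $m$ we have $\nabla(mb)=\nabla(m)b+(-1)^{|m|}m\cdot\dd b$. Hence
\[
0=\nabla^2(fb)-\nabla^2(f)b=\nabla(f\cdot\dd b)-\nabla f\cdot\dd b.
\]
Replacing $f$ by $fb'$ gives
\[
\nabla(f\cdot b'\dd b)=\nabla f\cdot b'\dd b+(f\cdot\dd b')\cdot\dd b.
\]
So the defining relations of $\Omega^\bullet$ act as zero, and $\sigma(f\otimes\nu):=f\cdot\nu$ is well defined. We also see that $\nabla(f\cdot\omega)=\nabla f\cdot\omega+f\cdot\dd\omega$, for $\omega\in\Omega^1$.

Now write $\nabla f'=\sum_i\omega_i\otimes f'_i$. By part 2 of Proposition~\ref{prop:HK},
\begin{align*}
\nabla^2(f\otimes f')&=\nabla^2f\otimes f'+\sum_i\Big(-\nabla f\cdot\omega_i\otimes f_i'+\nabla(f\cdot\omega_i)\otimes f_i'-(f\cdot\omega_i)\cdot\nabla f_i'\Big)\\
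&=\nabla^2f\otimes f'+\sum_if\cdot\big(\dd\omega_i\otimes f_i'-\omega_i\wedge\nabla f_i'\big),
\end{align*}
which is \eqref{eq:tensorcurv}.
\end{proof}

Since $\Phi(\E_1)$ is one-dimensional, there is a $U_L$-invariant $\kappa\in\Phi(\Omega^2)$ such that the curvature of $\E_1$ acts on the fibre as $e\mapsto\kappa\otimes e$. We identify an invariant element such as $\kappa$ with the coinvariant form $u\mapsto\e(u)\kappa$. Having weight zero, $\kappa$ is of type $(1,1)$.

\begin{lem}\label{lem:kappa}
The form $\kappa$ is non-zero.
\end{lem}

\begin{proof}
By parts 2 and 3 of Proposition~\ref{prop:HK}, we have $\nabla^2=(\wedge\otimes\id)\circ\nabla_{\Lambda\otimes V}\circ\nabla_V$. The value of $\nabla_{\Lambda\otimes V}\nabla_Vf$ at $u=1$ is the element of $\Lambda\otimes\Lambda\otimes V$ sending $X\otimes X'$ to $f(XX')$, for $X,X'\in T^-\oplus T^+$.

Let $v$ be a highest weight vector of weight $\varpi_x$ in a simple left $U$-module, and let $z(u)$ be the coefficient of $v$ in $uv$. Then $z\in\E_1$. We have $z(XX')=0$ for all $X'\in T^+$, while $z(E_xK_x^{-1}F_x)\neq0$. So for $f=z$, the component in $\Lambda^-\otimes\Lambda^+$ vanishes, and the component in $\Lambda^+\otimes\Lambda^-$ does not. By (H2), $\nabla^2z\neq0$.
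\end{proof}

By (H1) and (H2) the coinvariant $(1,1)$-forms make up a one-dimensional space. Thus $\kappa$ is the K\"ahler form, up to a scalar.

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:B}]
We adapt the argument by which a central element acting non-trivially annihilates group cohomology. We work on fibres. Let $e$ span $\C_{\varpi_x}$. For $j\in S$ we have $eE_j=eF_j=0$ and $eK_j=e$, so the flip $\C_{\varpi_x}\otimes V\to V\otimes\C_{\varpi_x}$ is a morphism in $\mathcal{C}$. By Proposition~\ref{prop:HK}, it intertwines the two curvatures.

Write $\nabla^2v=\sum_i\nu_i\otimes v_i$. Moving $e$ past a $2$-form produces the factor $q_x^{-2}=t$, so \eqref{eq:tensorcurv} gives
\begin{align*}
\nabla^2(e\otimes v)&=\kappa\otimes e\otimes v+t\sum_i\nu_i\otimes e\otimes v_i,\\
\nabla^2(v\otimes e)&=\sum_i\nu_i\otimes v_i\otimes e+\sigma(v\otimes\kappa)\otimes e.
\end{align*}
Comparing the two, we find that
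\[
\kappa\otimes v+t\,\nabla^2v=\nabla^2v+\sigma(v\otimes\kappa),
\]
which is the claimed formula. For $V=\C_{k\varpi_x}$ we have $\sigma(v\otimes\kappa)=t^k\kappa\otimes v$, and this gives the curvature of $\E_k$.
\end{proof}

\begin{rem}
In type $A$, the base of the quantum integer is $t=q^{-2}$ in every rank. Up to the convention $q\leftrightarrow q^{-1}$, this agrees with the known formulae for the Podle\'s sphere \cite{Maj,LRZ} and the quantum projective plane \cite{DL}. It differs from the base $q^{-2/(n+1)}$ stated for $\Oq(\mathbb{CP}^n)$ in the arXiv version of \cite{KO}. Our value can also be read off from the proof of Lemma~\ref{lem:kappa}: replacing $\varpi_x$ by $k\varpi_x$, for $k>0$, gives
\[
z(E_xK_x^{-1}F_x)=q_x^{2-k}\,\frac{q_x^k-q_x^{-k}}{q_x-q_x^{-1}}=q_x\,(k)_t.
\]
\end{rem}

\subsection{The Einstein condition}

We continue to work on fibres. Let
\[
\ell_{+-}\colon\Phi(\Omega^{(1,1)})\to\Lambda^+\otimes\Lambda^-,\qquad\ell_{-+}\colon\Phi(\Omega^{(1,1)})\to\Lambda^-\otimes\Lambda^+
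\]
be the inverses of the two isomorphisms in (H2). Define
\[
g_{+-}:=\ell_{+-}(\kappa),\qquad g_{-+}:=-\ell_{-+}(\kappa),\qquad g:=g_{+-}+g_{-+}.
\]
Both summands are invariant and non-zero, and hence non-degenerate, since $\Lambda^\pm$ is simple. Writing $g=g^1\otimes g^2$, there is therefore a unique invariant pairing on $\Lambda$ with $(\xi,g^1)g^2=\xi=g^1(g^2,\xi)$. It vanishes on $\Lambda^+\otimes\Lambda^+$ and on $\Lambda^-\otimes\Lambda^-$. Since $\wedge g=0$, the element $g$ is the covariant quantum symmetric metric of \cite{BGKO}, which is unique up to a scalar.

A \emph{lifting map} is a bimodule map $\ell\colon\Omega^2\to\Omega^1\otimes_B\Omega^1$ with $\wedge\circ\ell=\id$. Following \cite[Section~8.1]{BM}, the \emph{Ricci tensor} of the Levi-Civita connection is
\[
\Ric_\ell:=\big((\cdot,\cdot)\otimes\id\otimes\id\big)(\id\otimes\ell\otimes\id)(\id\otimes\nabla^2)(g).
\]
The \emph{Einstein condition} asks for $\Ric_\ell$ to be a multiple of $g$. By part 1 of Theorem~\ref{thm:B} the curvature has type $(1,1)$, so only the restriction of $\ell$ to $\Omega^{(1,1)}$ matters. On the other summands of $\Omega^2$ we may choose any $U_L$-linear splitting of $\wedge$. As in \cite{Mat26}, we look for $\ell$ among the affine combinations of $\ell_{+-}$ and $\ell_{-+}$.

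By Proposition~\ref{prop:HK}, the map $\sigma$ acts as $c_{\Lambda^+,\Lambda^-}$ on $\Lambda^+\otimes\Lambda^-$, and as its inverse on $\Lambda^-\otimes\Lambda^+$. So it is an involution on mixed tensors, as was first observed in \cite{CDOR}. Since $\wedge\circ\sigma=-\wedge$, it interchanges $g_{+-}$ and $g_{-+}$.

\begin{lem}\label{lem:tau}
Put $\tau:=t^{h^\vee}$. Then $(\cdot,\cdot)\circ\sigma=\tau^{\pm1}(\cdot,\cdot)$ on $\Lambda^\pm\otimes\Lambda^\mp$.
\end{lem}

\begin{proof}
By Schur's lemma and involutivity, the claim holds for some scalar $\tau$, which we now compute. Choose bases $a_\beta$ of $\Lambda^+$ and $b_\beta$ of $\Lambda^-$, of weights $\beta$ and $-\beta$ respectively, such that
\[
g_{+-}=\sum_{\beta\in\Sigma}a_\beta\otimes b_\beta,\qquad g_{-+}=\sum_{\beta\in\Sigma}r_\beta\,b_\beta\otimes a_\beta,
\]
for some non-zero scalars $r_\beta$. Then $(b_\beta,a_\beta)=1$ and $(a_\beta,b_\beta)=r_\beta^{-1}$. From $R=D\Theta$ we see that
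\[
\sigma(a_\beta\otimes b_\beta)\in q^{-(\beta,\beta)}b_\beta\otimes a_\beta+\sum_{\beta'>\beta}\C\,b_{\beta'}\otimes a_{\beta'}.
\]
Comparing the coefficients of $b_{\alpha_x}\otimes a_{\alpha_x}$ in $\sigma(g_{+-})=g_{-+}$, and applying the pairing to the case $\beta=\vartheta$, we get
\[
r_{\alpha_x}=q^{-(\alpha_x,\alpha_x)},\qquad\tau=q^{-(\vartheta,\vartheta)}r_\vartheta.
\]

Suppose next that $a_\beta E_j=y\,a_{\beta'}$, where $j\in S$, $\beta'=\beta-\alpha_j$ and $y\neq0$. Write $b_{\beta'}E_j=y'b_\beta$. Invariance of $g_{+-}$ and $g_{-+}$ under $E_j$ gives
\[
q^{-(\alpha_j,\beta)}y+y'=0,\qquad q^{(\alpha_j,\beta')}r_{\beta'}\,y'+r_\beta\,y=0.
\]
Hence $r_\beta=q^{-(\alpha_j,\alpha_j)}r_{\beta'}$. Since $\Lambda^+$ is simple, a sequence of such steps leads from $\vartheta$ to $\alpha_x$. With $\rho:=\sum_i\varpi_i$ we have $(\alpha_i,\alpha_i)=(2\rho,\alpha_i)$ for all $i$, and so $r_\vartheta=q^{-(2\rho,\vartheta)}$. Finally,
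\[
(\vartheta,\vartheta+2\rho)=h^\vee(\vartheta,\vartheta)=h^\vee(\alpha_x,\alpha_x),
\]
which gives $\tau=t^{h^\vee}$.
\end{proof}

The following theorem completes the proof of Theorem~\ref{thm:B}.

\begin{thm}
It holds that
\[
\Ric_{\ell_{+-}}=(h^\vee)_t\,g_{-+},\qquad\Ric_{\ell_{-+}}=\tau^{-1}(h^\vee)_t\,g_{+-}.
\]
Exactly one affine combination of $\ell_{+-}$ and $\ell_{-+}$ satisfies the Einstein condition, namely
\[
\ell=\frac{\ell_{+-}+\tau\,\ell_{-+}}{1+\tau},\qquad\text{for which}\qquad\Ric_\ell=\frac{(h^\vee)_t}{1+\tau}\,g.
\]
\end{thm}

\begin{proof}
By part 1 of Theorem~\ref{thm:B}, for $\xi\in\Lambda$ we have
\[
(1-t)(\ell_{+-}\otimes\id)\nabla^2\xi=g_{+-}\otimes\xi-\sigma_{23}\sigma_{12}(\xi\otimes g_{+-}).
\]
The first tensor factor on the right lies in $\Lambda^+$, so only the summand $g_{-+}$ of $g$ contributes to the Ricci tensor. Thus
\begin{equation}\label{eq:Ric}
(1-t)\,\Ric_{\ell_{+-}}=g_{-+}-\big((\cdot,\cdot)\otimes\sigma\big)\,\sigma_{23}(g_{-+}\otimes g_{+-}).
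\end{equation}
Let $\xi\in\Lambda^+$. Since $g_{-+}$ is invariant, naturality of the braiding gives $\sigma_{12}\sigma_{23}(g_{-+}\otimes\xi)=\xi\otimes g_{-+}$. Using involutivity on mixed tensors and Lemma~\ref{lem:tau}, we obtain
\[
\big((\cdot,\cdot)\otimes\id\big)\sigma_{23}(g_{-+}\otimes\xi)=\big((\cdot,\cdot)\otimes\id\big)\sigma_{12}(\xi\otimes g_{-+})=\tau\xi.
\]
So the last term of \eqref{eq:Ric} equals $\tau\sigma(g_{+-})=\tau g_{-+}$, which proves the first formula.

The same calculation with $+$ and $-$ interchanged, using $\ell_{-+}(\kappa)=-g_{-+}$, gives
\[
(1-t)\,\Ric_{\ell_{-+}}=-(1-\tau^{-1})\,g_{+-}.
\]
This is the second formula. The last claim follows because $\Ric_\ell$ is linear in $\ell$, and because $t>0$ implies that both $(h^\vee)_t$ and $1+\tau$ are non-zero.
\end{proof}

\appendix

\section{Table of constants for the irreducible quantum flag manifolds}\label{app}

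The table gives the scalar $\theta$ of Proposition~\ref{prop:HK}, and the constants $t$ and $h^\vee$ of Theorem~\ref{thm:B}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|}
\hline
Series & Flag manifold & $\theta$ & $t$ & $h^\vee$\\
\hline
$A_n$ & Grassmannians & $q^{-1}$ & $q^{-2}$ & $n+1$\\
$B_n$ & odd quadric & $q^{-2}$ & $q^{-4}$ & $2n-1$\\
$C_n$ & Lagrangian Grassmannian & $q^{-2}$ & $q^{-4}$ & $n+1$\\
$D_n$ & even quadric, spinor variety & $q^{-1}$ & $q^{-2}$ & $2n-2$\\
$E_6$ & Cayley plane & $q^{-1}$ & $q^{-2}$ & $12$\\
$E_7$ & Freudenthal variety & $q^{-1}$ & $q^{-2}$ & $18$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BM} E.J.~Beggs, S.~Majid, \emph{Quantum Riemannian geometry}, Grundlehren Math. Wiss. 355, Springer, 2020.

\bibitem{BGKO} J.~Bhowmick, B.~Ghosh, A.O.~Krutov, R.~\'O~Buachalla, Levi-Civita connection on the irreducible quantum flag manifolds, arXiv:2411.03102.

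\bibitem{CDOR} A.~Carotenuto, A.~Del Donno, R.~\'O~Buachalla, J.~Razzaq, Covariant bimodule connections and noncommutative geometric Yang--Baxter solutions, arXiv:2512.23579.

\bibitem{CO} A.~Carotenuto, R.~\'O~Buachalla, Bimodule connections for relative line modules over the irreducible quantum flag manifolds, \emph{SIGMA} 18 (2022), 070, arXiv:2202.09842.

\bibitem{COR} A.~Carotenuto, R.~\'O~Buachalla, J.~Razzaq, Noncommutative complex structures for the full quantum flag manifold of quantum $\mathrm{SU}(3)$, arXiv:2411.07767.

\bibitem{DL} F.~D'Andrea, G.~Landi, Geometry of the quantum projective plane, arXiv:0912.0106.

\bibitem{DKOSS} F.~D\'iaz Garc\'ia, A.~Krutov, R.~\'O~Buachalla, P.~Somberg, K.R.~Strung, Holomorphic relative Hopf modules over the irreducible quantum flag manifolds, arXiv:2005.09652.

\bibitem{HK03} I.~Heckenberger, S.~Kolb, Differential calculus on quantum homogeneous spaces, \emph{Lett. Math. Phys.} 63 (2003), 255--264.

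\bibitem{HK04} I.~Heckenberger, S.~Kolb, The locally finite part of the dual coalgebra of quantized irreducible flag manifolds, \emph{Proc. London Math. Soc.} 89 (2004), 457--484.

\bibitem{HK06} I.~Heckenberger, S.~Kolb, De Rham complex for quantized irreducible flag manifolds, \emph{J.~Algebra} 305 (2006), 704--741.

\bibitem{KS} A.~Klimyk, K.~Schm\"udgen, \emph{Quantum groups and their representations}, Springer, 1997.

\bibitem{KO} A.O.~Krutov, R.~\'O~Buachalla, Curvature of positive relative line modules over the quantum projective spaces, arXiv:2309.16612.

\bibitem{LRZ} G.~Landi, C.~Reina, A.~Zampini, Gauged Laplacians on quantum Hopf bundles, arXiv:0801.3376.

\bibitem{Maj} S.~Majid, Noncommutative Riemannian and spin geometry of the standard $q$-sphere, \emph{Comm. Math. Phys.} 256 (2005), 255--285.

\bibitem{Mat21} M.~Matassa, Quantum Riemannian geometry of quantum projective spaces, arXiv:2103.06083.

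\bibitem{Mat26} M.~Matassa, The Einstein condition for quantum irreducible flag manifolds, arXiv:2603.11786.

\bibitem{OB} R.~\'O~Buachalla, Noncommutative complex structures on quantum homogeneous spaces, arXiv:1108.2374.

\bibitem{OS} R.~\'O~Buachalla, P.~Somberg, Lusztig's quantum root vectors and a Dolbeault complex for the $A$-series full quantum flag manifolds, arXiv:2312.13493.

\bibitem{Rad} D.E.~Radford, The structure of Hopf algebras with a projection, \emph{J.~Algebra} 92 (1985), 322--347.

\bibitem{Tak} M.~Takeuchi, Relative Hopf modules -- equivalences and freeness criteria, \emph{J.~Algebra} 60 (1979), 452--471.

\bibitem{Tan} T.~Tanisaki, Differential calculus on quantized irreducible flag manifolds, arXiv:2609.13687.

\bibitem{Wang} H.-C.~Wang, On invariant connections over a principal fibre bundle, \emph{Nagoya Math.~J.} 13 (1958), 1--19.

\end{thebibliography}

\end{document}
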